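# A Short Analysis of a Simple Hash Class on Graphs and Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aumüller, Dietzfelbinger, and Woelfel showed that a hash class with constant evaluation time and sublinear description can replace fully random functions in first moment arguments on sparse graphs and hypergraphs. Their proof needs auxiliary graph families, which are designed and counted separately for different obstructions. We give a proof in which one family serves all purposes: the graphs with at most one more node than edges. One minimality argument and one count give the failure bound, with no loss in the parameters. Short proofs of the applications follow. We also show that connected components have logarithmic size at every subcritical load, which those authors left open.

**Key words.** Hashing, cuckoo hashing, random graphs, load balancing

## 1. Introduction

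Let $S$ be a set of $n$ keys, and let hash functions $h_1,\dots,h_d$ assign to each key one cell in each of $d$ tables of size $m$. The keys then form the edges of a $d$-partite hypergraph. Cuckoo hashing [PR04], its variants with a stash [KMW09] or more tables [FPSS05], and several load balancing protocols [St96, SS00] succeed unless this hypergraph contains an obstruction. For fully random functions one bounds the expected number of obstructions. Such functions are too large to store, so one wants explicit functions for which this calculation remains valid.

Building on [DM90], Dietzfelbinger and Woelfel [DW03] obtained such functions for connected obstructions, and Woelfel [Wo06] applied them to balanced allocation. Aumüller, Dietzfelbinger, and Woelfel [ADW14] introduced the class $\mathcal Z$ studied here, which uses $c$ small tables of length $\ell$ per function. Their main result in [ADW16] is that for $\mathcal Z$ the probability of an obstruction is at most the fully random first moment plus a small *failure term*. They bound this term abstractly for obstructions inside a "peelable" and "reducible" family. They then construct such families and obtain the bound $O(n/\ell^c)$ in sparse graphs and hypergraphs. In particular, cuckoo hashing with a stash of size $s$ fails with probability $O(n^{-s-1})$.

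Most of the work lies in constructing the families, of which [ADW16] uses eight. The one needed for the stash requires three pruning stages, a lemma proved with fundamental cycles, and an enumeration by leaves, components, and cyclomatic number imported from [DW03, ADW14]. We know of no shorter proof for $\mathcal Z$. Wieder's short analysis of cuckoo hashing [Wi18] assumes full randomness. The argument of Aamand, Knudsen, and Thorup [AKT18] concerns simple tabulation, where the failure probability is of order $n^{-1/3}$.

**The Contribution.** Theorem 2.5 bounds the failure term for every $d\ge2$ and for all obstructions with at most one more node than edges. This includes all connected graphs and all leafless graphs, so it covers every obstruction in [ADW16], and no peelability or reducibility has to be checked. Its proof is self-contained. We also derive the abstract bound in full generality (Proposition 2.6).

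The hash class, Lemma 2.2, inequality (3), and the idea of shrinking to a critical key set while keeping its collisions come from [DW03, ADW14, ADW16]. Suppressing nodes of degree two is a classical counting device [Wr77]. What is new is the choice of family, whose minimal members have all the required structure automatically.

**The General Idea.** We pass to the incidence graph of keys and cells, so that hypergraphs become graphs, and put $\chi=\#\text{nodes}-\#\text{edges}$. Consider a minimal subgraph with $\chi\le1$ on which each of the $c$ table index functions has a collision. Minimality forces $\chi=1$, so there is a node of degree at most one. Deleting it must make some index function injective, so the hash values are still fully random on the subgraph. Minimality also forces the subgraph to be a subdivision of a graph of constant size, which makes it easy to count.

**Outline and Suggestions.** Section 2 contains the whole proof of the main result and of the stash theorem, and a reader interested only in these can stop there. Sections 3 and 4 derive the other applications. Section 5 treats building blocks of higher independence.

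## 2. Basic Setup and Groundwork

Fix $S\subseteq U$ with $|S|=n$ and integers $c\ge1$, $d\ge2$. Write $[m]=\{0,\dots,m-1\}$ and
$$\rho=(d-1)n/m .$$
Implied constants may depend on $c$, $d$, and other fixed parameters, but never on $n$, $m$, $\ell$, or the size of a subgraph.

### 2.1. The Hash Class

A random member $\vec h=(h_1,\dots,h_d)$ of $\mathcal Z=\mathcal Z^{c,d}_{\ell,m}$ is given by
$$h_i(x)=\Big(f_i(x)+\sum_{j=1}^c z^{(i)}[j,g_j(x)]\Big)\bmod m .$$
Each $f_i\colon U\to[m]$ is pairwise independent. Each $g_j\colon U\to[\ell]$ makes any two distinct keys collide with probability at most $2/\ell$. The entries $z^{(i)}[j,\cdot]$ are uniform in $[m]$. All these choices are independent.

**Definition 2.1.** A key set $T$ is *crowded* if no $g_j$ is injective on $T$. It is *good* if some $g_j$ is injective on $T$ after removal of at most one key. It is *critical* if it is both crowded and good.

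These properties depend only on $g_1,\dots,g_c$, and subsets of good sets are good. A crowded set has a *certificate*: a crowded subset $M$ with $2\le|M|\le2c$, obtained by taking one colliding pair for each $g_j$.

**Lemma 2.2.** Let $T$ be a set of $t$ keys.

(a) Conditioned on any $g_1,\dots,g_c$ for which $T$ is good, the values $h_i(x)$, for $x\in T$ and $1\le i\le d$, are uniform and independent.

(b) $\Pr(T\text{ is crowded})\le(t^2/\ell)^c$.

*Proof.* (a) There are an index $j$ and a set $P\subseteq T$ with $|P|\le2$ such that no key of $T\setminus P$ shares its $g_j$-value with another key of $T$. Fix all table entries except $z^{(i)}[j,g_j(x)]$ for $x\in T\setminus P$ and $1\le i\le d$. The $f_i$ make the values on $P$ uniform and independent. Once the $f_i$ are fixed too, each remaining value has its own unfixed entry as a summand.

(b) Each $g_j$ independently has a collision on $T$ with probability at most $\binom t2\cdot2/\ell$. ∎

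### 2.2. Graph Properties and the Hash Class

A *cell* is a pair $(i,y)$ with $1\le i\le d$ and $y\in[m]$; it belongs to table $i$. Let $G$ be the bipartite graph on keys and cells that joins each $x\in S$ to the $d$ cells $(i,h_i(x))$. Write $N(T)$ for the set of cells adjacent to a key set $T$.

A *pattern* is any possible subgraph of $G$, that is, a bipartite graph on some keys and cells in which each key has at most one neighbor per table. Isolated nodes are allowed. The labeled subgraphs and subhypergraphs of [ADW16] are patterns. A pattern is crowded, good, or critical if its key set is.

For a pattern $H$ with $v(H)$ nodes and $e(H)$ edges, put
$$\chi(H)=v(H)-e(H),\qquad p(H)=m^{-e(H)} .$$
Connected patterns have $\chi\le1$, and patterns of minimum degree two have $\chi\le0$. For $d=2$, the graph $G$ is the usual cuckoo graph with each edge subdivided by its key. Subdivision does not change $\chi$.

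Under fully random hashing, $H\subseteq G$ has probability $p(H)$. Under $\mathcal Z$, Lemma 2.2 gives, for a pattern with $t$ keys,
$$\Pr(H\subseteq G\text{ and }H\text{ is good})\le p(H),\tag{1}$$
$$\Pr(H\subseteq G\text{ and }H\text{ is critical})\le (t^2/\ell)^c\,p(H).\tag{2}$$

For a family $\mathsf A$ of patterns, let $\mu(\mathsf A)=\sum_{H\in\mathsf A}p(H)$ be the fully random first moment. Let $\mu_t(\mathsf A)$ be the contribution of the patterns with $t$ keys. Let $F(\mathsf A)$ be the event that $G$ contains a crowded member of $\mathsf A$. A pattern that is not crowded is good, so (1) gives
$$\Pr(G\text{ contains a member of }\mathsf A)\le\mu(\mathsf A)+\Pr(F(\mathsf A)).\tag{3}$$
The failure event of [ADW16], that $G$ contains a member that is not good, is contained in $F(\mathsf A)$. Our bounds therefore apply to it as well.

### 2.3. Bounding the Failure Term

We need to count just one kind of pattern.

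**Definition 2.3.** Let $M$ be a set of keys and $k<|M|$ an integer. A pattern is *$(M,k)$-tight* if it contains $M$ and has $\chi\le k$, but no proper subgraph has both properties. Let $\mathsf T(b,k)$ be the family of patterns that are $(M,k)$-tight for some $M$ with $|M|\le b$.

**Lemma 2.4.** Fix $b$ and $k$. An $(M,k)$-tight pattern has $\chi=k$, and all its nodes outside $M$ have degree at least two. Moreover,
$$\mu_t(\mathsf T(b,k))=O\big(t^{3(b-k)}\,m^k\rho^t\big).$$

*Proof.* Let $H$ be $(M,k)$-tight. It has an edge, because $\chi(H)\le k<|M|\le v(H)$. Consider three deletions.

- Deleting an edge raises $\chi$ by one. Hence $\chi(H)=k$.
- Deleting a node of degree at most one does not raise $\chi$. Hence all such nodes lie in $M$.
- Deleting a component that is a cycle preserves $\chi$. Hence every such component meets $M$.

Call a node *special* if it lies in $M$ or has degree at least three. All other nodes have degree two, and every component has a special node. Thus $H$ is a subdivision of a multigraph on the special nodes, with loops allowed. If this multigraph has $r$ edges, it has $r+k$ nodes. Summing degrees gives $2r\ge3(r+k-|M|)$, that is,
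$$r\le3(b-k).$$

Suppose $H$ has $t$ keys. Its *shape* is the unlabeled graph together with its division into keys and cells. The shape is determined by the multigraph, the types of the special nodes, and $r$ path lengths, each at most $dt$. So there are $O(t^{3(b-k)})$ shapes.

Fix a shape with $u$ cells. It has $O(1)$ components and $t+u-k$ edges. All but $O(1)$ keys have degree two, and none has degree above $d$, so $u\le t+O(1)$.

The keys can be labeled in at most $n^t$ ways. Order the cells of each component so that each one after the first shares a neighbor with an earlier one. The first has at most $dm$ possible labels. Each later one must avoid the table of that earlier cell, so it has at most $(d-1)m$. The shape therefore contributes
$$O\big(n^t\,((d-1)m)^u\,m^{k-t-u}\big)=O(m^k\rho^t).\qquad∎$$

Let $F_K$ be the event that $G$ has a crowded subgraph with $\chi\le1$ and at most $K$ keys.

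**Theorem 2.5 (Main theorem).** For all $n,m,\ell,K$,
$$\Pr(F_K)=O\Big(\frac{m}{\ell^{c}}\sum_{2\le t\le K}t^{8c}\rho^t\Big).$$
In particular, if $m\ge(1+\varepsilon)(d-1)n$ for a fixed $\varepsilon>0$, then $\Pr(F_n)=O(n/\ell^c)$, and every family $\mathsf A$ of patterns with $\chi\le1$ satisfies
$$\Pr(G\text{ contains a member of }\mathsf A)\le\mu(\mathsf A)+O(n/\ell^c).$$

*Proof.* Suppose $F_K$ occurs. Let $H$ be a minimal subgraph witnessing this, and let $M$ be a certificate for its key set. Every subgraph containing $M$ is crowded, so $H$ is $(M,1)$-tight.

Since $H$ has fewer edges than nodes, it has a node $x$ of degree at most one. By Lemma 2.4, $x$ is a key. We have $\chi(H-x)\le1$, so by minimality $H-x$ is not crowded. Hence $H$ is good, and therefore critical. Now (2) gives
$$\Pr(F_K)\le\sum_{2\le t\le K}(t^2/\ell)^c\,\mu_t(\mathsf T(2c,1)),$$
and Lemma 2.4 yields the first claim.

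If $\rho\le1/(1+\varepsilon)$, then $m\rho^t\le(d-1)n(1+\varepsilon)^{1-t}$ and the series converges. The last claim follows from (3), since $F(\mathsf A)\subseteq F_n$. ∎

The abstract bound of [ADW16, Section 2.3] is not needed below, but minimality proves it in a few lines. Call a family $\mathsf B$ *peelable* if each member with a key has a proper subgraph in $\mathsf B$ with at most one key fewer. Say that $\mathsf B$ *reduces to* $\mathsf C$ if any set of at most $2c$ keys of any $H\in\mathsf B$ lies in a subgraph of $H$ that belongs to $\mathsf C$. These definitions cover both the graph and the hypergraph versions in [ADW16].

**Proposition 2.6.** If $\mathsf A\subseteq\mathsf B$, and $\mathsf B$ is peelable and reduces to $\mathsf C$, then
$$\Pr(F(\mathsf A))\le\ell^{-c}\sum_{t=2}^n t^{2c}\mu_t(\mathsf C).$$
If this sum is $O(n^\beta)$, $\mu(\mathsf A)=O(n^{-\alpha})$, and $\ell\ge n^{(\alpha+\beta)/c}$, then $G$ contains a member of $\mathsf A$ with probability $O(n^{-\alpha})$.

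*Proof.* If $F(\mathsf A)$ occurs, take a minimal crowded $H\subseteq G$ in $\mathsf B$. Peeling it gives a pattern that is not crowded, so $H$ is good. Some subgraph of $H$ in $\mathsf C$ contains a certificate, and that subgraph is critical. Apply (2), and then (3). ∎

### 2.4. Example: Cuckoo Hashing with a Stash

Each key must be stored in one of its $d$ cells or in a stash of size $s$, with at most one key per cell. From now on, $\varepsilon>0$ and $0<\delta<1$ are fixed and $\ell\ge n^\delta$. Except in Section 4.2, we assume $m\ge(1+\varepsilon)(d-1)n$.

**Theorem 2.7.** Fix $s\ge0$ and $c\ge(s+2)/\delta$. With probability $1-O(n^{-s-1})$, every subgraph of $G$ has $\chi\ge-s$, and $S$ can be stored with a stash of size $s$.

*Proof.* A minimal subgraph with $\chi\le-s-1$ lies in $\mathsf T(0,-s-1)$. By Theorem 2.5 and Lemma 2.4, such a subgraph exists with probability
$$O\Big(m^{-s-1}\sum_{t\ge1}t^{3s+3}\rho^t\Big)+O(n/\ell^c)=O(n^{-s-1}).$$
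If there is none, then for every $T\subseteq S$ the subgraph induced on $T\cup N(T)$ gives
$$-s\le|T|+|N(T)|-d|T|\le|N(T)|-|T| .$$
Regard the stash as $s$ more cells adjacent to all keys. Every key set then has at least as many neighbors as elements, so Hall's theorem gives a matching that covers $S$. ∎

This form of Hall's condition also appears in [MP20]. For $d=2$, removing the stashed keys leaves only trees and unicyclic components, so the cuckoo graph has excess at most $s$. Theorem 2.7 thus contains the three theorems of [ADW16] on static cuckoo hashing, cuckoo hashing with a stash, and generalized cuckoo hashing, with the same parameters.

## 3. Applications to Graphs

### 3.1. Simulation of a Uniform Hash Function

Let $d=2$ and let $(R,\oplus)$ be a finite commutative group. Fill tables $w_1,w_2$ of length $m$ and $y_1,\dots,y_c$ of length $\ell$ with independent uniform elements of $R$. Following [PP08, ADW14], put
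$$h(x)=w_1[h_1(x)]\oplus w_2[h_2(x)]\oplus y_1[g_1(x)]\oplus\dots\oplus y_c[g_c(x)].$$
Evaluation takes time $O(c)$, and we store $\vec h$ and $2m+c\ell$ elements of $R$. The construction in [ADW16] has one more independent summand, which does not affect the proof.

**Theorem 3.1.** If $c\ge(s+2)/\delta$, then $\Pr(F_n)=O(n^{-s-1})$, and conditioned on $\overline{F_n}$ the function $h$ is fully random on $S$.

*Proof.* The probability bound is Theorem 2.5. Fix $\vec h$ outside $F_n$. We claim that each nonempty $T\subseteq S$ has a key that reads an entry read by no other key of $T$.

If some cell has exactly one neighbor in $T$, take that neighbor. Otherwise the subgraph on $T\cup N(T)$ has minimum degree two, so $\chi\le0$. Then some $g_j$ is injective on $T$, and any key will do.

The value of this key is uniform and independent of the other values on $T$. Induction on $|T|$ completes the proof. ∎

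### 3.2. Construction of a Perfect Hash Function

The construction of [BPZ13] for $d=2$ succeeds when $G$ is acyclic. There are at most $(nm)^{2j}/(2j)$ cycle patterns with $2j$ keys, each with $4j$ edges. For $c>1/\delta$, Theorem 2.5 therefore gives
$$\Pr(G\text{ is acyclic})\ge1-\sum_{j\ge1}\frac{\rho^{2j}}{2j}-o(1)\ge1+\tfrac12\ln\big(1-(1+\varepsilon)^{-2}\big)-o(1).$$
This is the bound of [ADW16, Section 3.4].

### 3.3. Connected Components Are Small

For $d=2$, logarithmic component size is proved in [ADW16, Section 3.5] when $m\ge6n$, and the case of general $\varepsilon$ is left open. We obtain it by writing the usual Galton–Watson calculation as a sum over trees. Let $\theta=(1+\varepsilon)\mathrm e^{-\varepsilon/(1+\varepsilon)}>1$.

**Theorem 3.2.** Let $d\ge2$, $\alpha>0$, and $c\ge(\alpha+1)/\delta$. With probability $1-O(n^{-\alpha})$, every component of $G$ has at most $(\alpha+1)\log_\theta n$ keys.

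*Proof.* A *marked tree* at a cell $v$ is a tree pattern $H$ rooted at $v$, together with a set $M$ of its keys that includes all leaves other than $v$. Its weight is $(\theta-1)^{|M|}p(H)$. Let $W_r$ be the total weight of the marked trees at $v$ of height at most $2r$. Then $W_0=1$, and
$$W_{r+1}\le\Big(1+\frac{\theta W_r^{d-1}-1}{m}\Big)^n .$$
To see this, note that each key may or may not be a child of $v$. A child contributes $1/m$ for its edge and $\theta$ for being marked or unmarked. In each other table it has either no child or a child carrying a nontrivial marked tree, which contributes $1+m\cdot m^{-1}(W_r-1)=W_r$. We subtract $1$ to exclude an unmarked leaf. Ignoring that nodes must be distinct only enlarges the sum.

If $W_r\le\mathrm e^{\varepsilon n/m}$, then $\theta W_r^{d-1}\le\theta\mathrm e^{\varepsilon\rho}\le1+\varepsilon$, and hence $W_{r+1}\le\mathrm e^{\varepsilon n/m}$. So the nontrivial marked trees at $v$ have total weight at most $\mathrm e^{\varepsilon n/m}-1\le2\varepsilon n/m$.

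Let the component of $v$ have $k_v$ keys. Every nonempty set $M$ of these keys is the marked set of a marked tree at $v$ in $G$, and the numbers $(\theta-1)^{|M|}$ sum to $\theta^{k_v}-1$. Outside $F_n$ all trees in $G$ are good, so (1) gives
$$\mathrm E\Big[\mathbf 1_{\overline{F_n}}\sum_v(\theta^{k_v}-1)\Big]\le dm\cdot\frac{2\varepsilon n}{m}=2\varepsilon dn .$$
Markov's inequality and Theorem 2.5 finish the proof. ∎

The companion statement in [ADW16], that no component has many more edges than vertices, is contained in Theorem 2.7.

## 4. Applications to Hypergraphs

### 4.1. Labeling-Based Insertion Algorithms

In the algorithms of Khosla [Kh13] and of Eppstein et al. [EGMP14], each cell $v$ has a label $l(v)$, initially $0$. A key is written to a neighboring cell $v$ of least label, and the previous occupant, if any, is reinserted. Eppstein et al. then increment $l(v)$. Khosla sets $l(v)$ to one more than the least label of the key's other cells.

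**Theorem 4.1.** Let $d\ge3$ and $c\ge2/\delta$. With probability $1-O(1/n)$, both algorithms insert all of $S$, in any order, and no label exceeds $\log_{d-1}\log n+O(1)$.

For Khosla's algorithm, [ADW16] proves the weaker bound $O(\log n)$. We combine Khosla's invariant with the growth argument of [EGMP14].

*Proof.* By Theorems 2.7 and 3.2, we may assume that all subgraphs have $\chi\ge0$ and all components have $O(\log n)$ keys. In both algorithms labels never decrease, and free cells have label $0$. A key stored in $v$ satisfies $l(w)\ge l(v)-1$ for all its cells $w$, since this holds when the key is written.

Suppose $l(v)=L\ge1$ at some time. Put $X_0=\{v\}$, and let $X_{j+1}$ be the set of neighbors of the keys stored in $X_j$. Cells in $X_j$ have label at least $L-j$, so they are occupied when $j<L$. Their $|X_j|$ keys and $X_{j+1}$ span a subgraph with
$$0\le\chi=|X_{j+1}|-(d-1)|X_j| .$$
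Thus the component of $v$ has at least $(d-1)^{L-1}$ keys, which bounds $L$. Each eviction raises a label, so all insertions terminate. ∎

### 4.2. Load Balancing

Now the keys are jobs, the cells are machines, and $m=n/d$. Thus $\rho=d(d-1)$, and Theorem 2.5 gives, for every fixed $C$,
$$\Pr(F_{C\ln n})\le n^{1+C\ln\rho+o(1)}/\ell^c.\tag{4}$$
This is the only property of $\mathcal Z$ needed for the witness tree arguments discussed in [ADW16, Section 4.3]. We prove the theorem stated there directly.

In each round of the *$\tau$-collision protocol*, every unassigned job sends a request to its $d$ machines. A machine is *busy* in that round if it gets more than $\tau$ requests. Every job with a machine that is not busy is assigned to such a machine.

**Theorem 4.2.** Fix $\alpha>0$ and $c>(1+\alpha+\ln\rho)/\delta$. There is a constant $A$ such that, for all $r\ge1$ and $\tau\ge A(\ln n/\ln\ln n)^{1/r}$, the protocol ends within $r$ rounds with probability $1-O(n^{-\alpha})$.

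The exponent in [ADW16] is $1/(r-2)$, while $1/r$ is the exponent known for fully random functions [St96].

*Proof.* Fix an integer $a>\alpha+\ln\rho$, put $B=4d(\alpha+2)$ and $\gamma=d(a+1)$, and take $A$ and then $n$ large. Raising $\tau$ can only shrink the set of unassigned jobs in each round, so assume $\tau=\lceil A(\ln n/\ln\ln n)^{1/r}\rceil$. Put $q=\lceil B\ln n/(\tau\ln\tau)\rceil$. Then $q+a\le(\tau+1)q\le\ln n$.

We exclude two kinds of subgraphs with at most $\ln n$ keys:

1. those with $\chi\le-a$;
2. trees with $q$ machines and $t\ge\tau q/d$ jobs.

By Lemma 2.4, the minimal ones of the first kind have first moment at most $n^{-a+\ln\rho+o(1)}$. For the second kind, recall that $K_{t,q}$ has $t^{q-1}q^{t-1}$ spanning trees [Sc62]. Since $q/t\le d/\tau\le1/2$, the first moment for a given $t$ is at most
$$\binom nt\binom nq t^{q}q^{t}m^{1-t-q}\le m(\mathrm ed)^{t+q}(q/t)^{t-q}\le m\Big(\frac{\mathrm e^4d^5}{\tau}\Big)^{t/2}\le m\tau^{-t/4}\le n^{-\alpha-1}.$$
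By (3) and (4), neither kind occurs, except with probability $O(n^{-\alpha})$.

Suppose a job remains after round $r$, and let $v$ be one of its machines. Let $X$ be the set of machines reachable from $v$ along paths whose machines are all busy in round 1.

We have $|X|<q$. Otherwise, connect $q$ machines of $X$ by at most $q-1$ jobs and add $\tau$ neighbors of each. A spanning tree of the result is of the second kind.

Let $X_i\subseteq X$ consist of the machines busy in round $i$. Then $X=X_1\supseteq\dots\supseteq X_r\ni v$. For $1\le i<r$, at least $\tau|X_{i+1}|/d$ jobs send requests to $X_{i+1}$ in round $i+1$. These jobs survived round $i$, so all their machines lie in $X_i$. There are fewer than $|X_i|+a$ such jobs, since that many would form with $X_i$ a subgraph of the first kind. Hence $\tau|X_{i+1}|\le\gamma|X_i|$, and
$$(\tau/\gamma)^{r-1}\le|X|<\frac{B\ln n}{\tau\ln\tau}.$$
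But $\tau^r\ln\tau\ge A^r\ln n/(2r)\ge B\gamma^r\ln n$ when $A\ge2B\gamma$, a contradiction. ∎

## 5. A Generalized Version of the Hash Class

Suppose the $f_i$ and $g_j$ are $2\kappa$-wise independent. As in [ADW14], put
$$d_T=|T|-\max\{\kappa,|g_1(T)|,\dots,|g_c(T)|\}.$$
Call $T$ crowded if $d_T\ge\kappa$ and good if $d_T\le\kappa$. Deleting a key lowers $d_T$ by $0$ or $1$.

If $T$ is good, then under some $g_j$ at most $2\kappa$ keys share their value with another key of $T$. So the proof of Lemma 2.2(a) works with $|P|\le2\kappa$.

If $T$ is crowded, then for each $g_j$ it contains a forest of $\kappa$ colliding pairs. There are at most $|T|^{2\kappa}$ such forests, each with probability $\ell^{-\kappa}$. This gives Lemma 2.2(b) with exponent $c\kappa$. The keys of the $c$ forests, padded to size $2\kappa$ if necessary, form a certificate of size at most $2c\kappa$.

The rest of Section 2 uses no other property of the class. Its results therefore hold with $c\kappa$ in place of $c$, and the failure sums start at $t=2\kappa$.

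## 6. Conclusion and Open Questions

A single event, $F_K$, accounts for the failure term in all these applications, and a single count bounds its probability. The bound is useful when $\rho<1$ or the obstructions have logarithmic size. It does not settle the question from [ADW16] of whether $\mathcal Z$ supports $d$-ary cuckoo hashing at the loads attained by fully random functions.
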